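\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\Ol}{\Omega_{\mathrm{log}}}
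\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Def}{\mathrm{Def}}

\title{Lagrangian smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $L$ be a projective Lagrangian subvariety of a holomorphic symplectic manifold $X$. Suppose that $L$ has normal crossings or, more generally, that its singularities are products of nodes. We prove that all deformations of $L$ in $X$ are unobstructed and we give a necessary and sufficient condition for $L$ to be smoothable. If $X$ is irreducible symplectic and $L$ is connected, we show that $L$ deforms along the whole Hodge locus of its total class, even where its components do not deform. Voisin proved this for smooth $L$, and Lehn treated the deformations of a normal crossing $L$ which preserve its singularities. As an application we answer Beauville's question on Lagrangian tori for their nodal degenerations.
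\end{abstract}

\tableofcontents

\section{Introduction}
Deformations of Lagrangian submanifolds were described by Voisin \cite{voisin}. She proved that if $L$ is a connected Lagrangian submanifold of an irreducible symplectic manifold $X$, then the deformation space of the pair $(X,L)$ is smooth and submerses onto the locus in $\Def(X)$ where $[L]$ remains a Hodge class. The Lagrangians which are easiest to write down are often reducible, and for these a new phenomenon appears. Take two smooth rational curves $L_1$, $L_2$ on a K3 surface which meet transversally in one point. Both curves survive only along a locus of codimension two in $\Def(X)$. Their union survives along the entire hypersurface
\begin{equation*}
\int_{L_1}\sigma_s+\int_{L_2}\sigma_s=0,
\end{equation*}
where $\sigma_s$ is the symplectic form, and its node is smoothed at a general point of this hypersurface. On a surface this follows from Riemann--Roch. In higher dimension there is no linear system, and one would like to know when a normal crossing Lagrangian can be smoothed, and whether Voisin's theorem holds for it.

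We solve both problems. We work with \emph{nodal} Lagrangians, which are locally products of nodes and a manifold. The singular locus of such an $L$ is made of pieces $D$ which we call seams. If the two sides of $D$ can be distinguished globally, then there is a Cartier divisor $M_D$ on $L$ which equals $D$ on one side and $-D$ on the other. Our main result (Theorems \ref{lifting} and \ref{smoothness}) is that, in a family of symplectic manifolds, the equation $xy=0$ along each $D$ can be deformed to $xy=\eps_D$ precisely when
\begin{equation}\label{intro}
[\sigma_s]|_L=\pm2\pi\sqrt{-1}\,\sum_D\eps_D\,c_1(M_D)\quad\text{in }H^2(L,\C),
\end{equation}
the sign being a matter of convention. This linear equation is the only obstruction, to all orders.

There are three applications. First, Voisin's theorem holds word for word for connected nodal Lagrangians and all their flat deformations (Theorem \ref{voisin}). Secondly, a projective nodal Lagrangian is a smooth point of the Douady space of any symplectic manifold $X$, and it is smoothable in $X$ if and only if all seams are two-sided and the classes $c_1(M_D)$ satisfy a linear relation in which no coefficient is zero (Corollary \ref{criterion}). Thirdly, a nodal Lagrangian in an irreducible symplectic manifold $X$ which is abstractly isomorphic to a fibre of some Lagrangian fibration is a fibre of a Lagrangian fibration of $X$ (Proposition \ref{fibres}).

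The closest earlier work is that of C. Lehn \cite{lehn}. He proved that the \emph{locally trivial} deformations of a pair $(X,L)$ with $L$ normal crossing are unobstructed, and that they exist along the locus where the class of every component of $L$ remains Hodge. His locus is the case $\eps=0$ of (\ref{intro}). H\"oring, Lazi\'c and Lehn \cite{hll} study normal bundles and smoothings of certain normal crossing Lagrangians in connection with semiampleness on hyperk\"ahler fourfolds. Schoen \cite{schoen} smoothed one particular normal crossing surface in an abelian fourfold, using Bloch's semiregularity \cite{bloch}; we recover the existence of his smoothing in Section \ref{examples}. The local deformation theory of Lagrangian singularities is due to Sevenheck and van Straten \cite{svs} and Garay \cite{garay}. Our criterion has the same shape as Friedman's condition for smoothing a nodal Calabi--Yau threefold \cite{friedman}.

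We use neither semiregularity nor $T^1$-lifting. Instead we glue local models by Hamiltonian transformations, a point of view used for the ambient manifold by Kaledin and Verbitsky \cite{kv}. The obstructions then lie in $H^1(L,\OO_L/\C)$. This group injects into $H^2(L,\C)$, where we compute them by means of generating functions.

\section{Background}
\paragraph{Notation and conventions.}
We work with complex analytic spaces. An Artin ring $A$ is a local Artinian $\C$-algebra with residue field $\C$, and $\mm$ is its maximal ideal.

Throughout, $X$ is a complex manifold of dimension $2n$, not necessarily compact, with a closed non-degenerate holomorphic $2$-form $\sigma$. It is \emph{irreducible symplectic} if it is compact, K\"ahler, simply connected and $H^{2,0}(X)=\C\sigma$. A \emph{Lagrangian} is a compact reduced subspace $L\subset X$ of pure dimension $n$, possibly reducible, such that $\sigma$ pulls back to zero on $L_{\reg}$. We write $\nu:\tL\to L$ for the normalization and $j:\tL\to X$ for the induced map.

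A \emph{family} over a germ $(S,0)$ is a smooth morphism $\XX\to S$ with a closed relative $2$-form $\sigma_S$ and with central fibre $(X,\sigma)$. All differential forms on a family are relative. On a sufficiently fine cover of a neighbourhood of $L$ we can write
\begin{equation*}
\sigma_S=d\lambda_a,\qquad \lambda_b-\lambda_a=d\varphi_{ab}.
\end{equation*}
The \v{C}ech cocycle $\varphi_{ab}+\varphi_{bc}+\varphi_{ca}$ defines a class $[\sigma_S]_L\in H^2(L,\C)\otimes\OO_{S,0}$. We normalize the sign of the de Rham isomorphism so that, for a proper family, its value at $s$ is the restriction to $L$ of $[\sigma_s]\in H^2(X,\C)$.

\subsection{Nodal Lagrangians}
\begin{definition}
A Lagrangian $L$ is \emph{nodal} if for every $p\in L$ there is a $k\leq n$ such that the germ $(L,p)$ is isomorphic to the germ at the origin of
\begin{equation*}
\{x_1y_1=\dots=x_ky_k=0\}\subset\C^{2k}\times\C^{n-k}.
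\end{equation*}
\end{definition}
\begin{remark}
A normal crossing Lagrangian has at most two branches at each point \cite[Lemma 3.2]{lehn}. So the normal crossing Lagrangians are the nodal ones with $k\leq1$ everywhere.
\end{remark}
The $2^k$ branches at $p$ are the vertices of a cube, two of them being adjacent when they meet in codimension one. A \emph{side} at $p$ is the union of the branches in a facet of this cube. In the above coordinates the sides are $\{y_i=0\}$ and $\{x_i=0\}$. These two are opposite, and they meet along the reduced space $D_i=\{x_i=y_i=0\}\subset L$. The pairs $(p,\text{side at }p)$ form a compact reduced complex space $\mathbf{D}'$, finite over $L$, which locally over $L$ consists of two copies of each $D_i$. Passing to the opposite side is a free involution of $\mathbf{D}'$, with quotient $\mathbf{D}$.

\begin{definition}
A \emph{seam} is a connected component $D$ of $\mathbf{D}$. It is \emph{two-sided} if $\mathbf{D}'\to\mathbf{D}$ is trivial over $D$. For each two-sided seam we choose one of the two sheets and call it the positive side. We let $V$ be the vector space with one coordinate $\eps_D$ for each two-sided seam, and we set $\eps_D=0$ for the other seams.
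\end{definition}
Thus $V$ is the space of locally constant functions on $\mathbf{D}'$ which are odd for the involution. Since $\mathbf{D}'$ is compact and reduced, these are all the odd holomorphic functions.

\begin{definition}
A \emph{chart} consists of an open set $U\subset X$, an integer $k$, functions $x_1,y_1,\dots,x_n,y_n$ on $U$ and seams $D(1),\dots,D(k)$ such that:
\begin{enumerate}
\item $\sigma=\sum dx_i\wedge dy_i$;
\item $L\cap U$ is defined by $x_iy_i=0$ for $i\leq k$ and $y_i=0$ for $i>k$;
\item for $i\leq k$ the locus $D_i=L\cap\{x_i=y_i=0\}$, which may be empty, belongs to $D(i)$, and $\{y_i=0\}$ is the positive side along it if $D(i)$ is two-sided.
\end{enumerate}
\end{definition}
The restriction of a chart to an open subset is a chart. The next lemma is Moser's argument; compare \cite[Lemma 9.3]{hll} for normal crossings.

\begin{lemma}
Every point $p$ of a nodal Lagrangian lies in a chart.
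\end{lemma}
\begin{proof}
Choose coordinates centred at $p$ in which $L$ is defined as in (2), so that its branches are linear subspaces. Let $\sigma'$ be the constant form which agrees with $\sigma$ at $p$. The branches are Lagrangian for all the forms $\sigma'+t(\sigma-\sigma')$, $0\leq t\leq1$. The radial homotopy gives $\sigma-\sigma'=d\alpha$, where $\alpha$ vanishes at $p$ and pulls back to zero on each branch. The vector field whose contraction with $\sigma'+t(\sigma-\sigma')$ is $-\alpha$ therefore vanishes at $p$ and is tangent to each branch. Its flow preserves $L$ and identifies $\sigma$ with $\sigma'$.

We may now assume that $\sigma$ is constant. Among the vectors $\partial_{x_1},\dots,\partial_{x_n}$, $\partial_{y_1},\dots,\partial_{y_k}$, any two lie in a common branch except for the pairs $\partial_{x_i},\partial_{y_i}$. Moreover $\sigma(\partial_{x_i},\partial_{y_i})\neq0$, as there is no isotropic subspace of dimension $n+1$. We rescale these vectors and complete them to a symplectic basis. Finally we achieve (3) by replacing $(x_i,y_i)$ with $(y_i,-x_i)$ where necessary.
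\end{proof}

\begin{convention}
From now on $L$ is a nodal Lagrangian which is projective. Every Lagrangian in an irreducible symplectic manifold is projective \cite[Section 1]{lehn}.
\end{convention}

\subsection{Logarithmic forms}
Consider a chart and let $i\leq k$. At a point of $L_{\reg}$ exactly one of $x_i$, $y_i$ is invertible. We put
\begin{equation}\label{mi}
m_i=\begin{cases}x_i&\text{where $x_i$ is invertible,}\\ 1/y_i&\text{where $y_i$ is invertible,}\end{cases}
\qquad m_D=\prod_{D(i)=D}m_i .
\end{equation}
When several charts $a,b,\dots$ are in use we write $m_D^a$, $m_D^b$ and so on.

\begin{lemma}\label{cartier}
If $D$ is two-sided, then $m^b_D/m^a_D$ extends to a unit of $\OO_L$ on the intersection of the two charts.
\end{lemma}
\begin{proof}
Work near a point $p$. If $p\notin D_i$, then $m_i$ is a unit. The remaining factors of $m_D^a$ and $m_D^b$ correspond bijectively. Let $(x,y)$ and $(x',y')$ be corresponding pairs of coordinates. They define the same sides, so $x'=ux$ and $y'=vy$ with units $u,v\in\OO_{L,p}$. At a general point of $\{x=y=0\}$ the restriction of $\sigma$ to the Zariski tangent space of $L$ equals both $dx\wedge dy$ and $dx'\wedge dy'$. Hence $uv=1$ on $\{x=y=0\}$. The functions $u$ on $\{y=0\}$ and $1/v$ on $\{x=0\}$ therefore glue to a unit of $\OO_L$.
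\end{proof}

\begin{definition}
We denote by $M_D$ the Cartier divisor on $L$ with local equations $m^a_D$. Let $\mu_D\in H^2(L,\C)$ be the class of the cocycle
\begin{equation*}
-\big(\log(m^b_D/m^a_D)+\log(m^c_D/m^b_D)+\log(m^a_D/m^c_D)\big),
\end{equation*}
which is $2\pi\sqrt{-1}\,c_1(M_D)$ up to a universal sign. We define
\begin{equation*}
\mu:V\to H^2(L,\C),\qquad \mu(\eps)=\sum\eps_D\mu_D.
\end{equation*}
\end{definition}

Let $\tO^{\bullet}$ be the quotient of $\Omega^{\bullet}_X$ by the forms which pull back to zero on $L_{\reg}$. The normal sheaf $N$ of $L$ is locally free, and on $L_{\reg}$ contraction with $\sigma$ identifies it with the cotangent bundle. The basis of $N$ dual to the equations $x_iy_i$ $(i\leq k)$, $y_i$ $(i>k)$ goes to $-d\log m_i$, $-dx_i$. Hence $N$ is isomorphic to the sheaf of meromorphic forms
\begin{equation*}
\Ol=\bigoplus_{i\leq k}\OO_L\,d\log m_i\ \oplus\ \bigoplus_{i>k}\OO_L\,dx_i .
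\end{equation*}
A section whose coefficient of $d\log m_i$ is $c_i$ has residue $c_i|_{D_i}$ on the side $\{y_i=0\}$ and $-c_i|_{D_i}$ on the opposite side. So its residue is an odd holomorphic function on $\mathbf{D}'$. Since $x_i\,d\log m_i=dx_i$ and $y_i\,d\log m_i=-dy_i$ on $L$, \emph{the sections of $\Ol$ with zero residue are exactly the sections of $\tO^1$}.

\subsection{Hodge theory}
Let $F$ and $W$ denote the filtrations of Deligne's mixed Hodge structure on $H^2(L,\C)$. Its weights are at most $2$, and $W_1$ is the kernel of $\nu^*$, because $\tL$ is smooth \cite[8.2.4 and 8.2.5]{deligne}. It follows that
\begin{equation}\label{pure}
F^2\cap\overline{F}^1=0,\qquad\text{and}\qquad \nu^*\text{ is injective on }F^1\cap\overline{F}^1.
\end{equation}

\begin{proposition}\label{hodge}
(i) The complex $\tO^{\bullet}$ is a resolution of $\C$, and global sections of $\tO^1$ are closed.
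\\(ii) The connecting map $\partial:H^1(L,\OO_L/\C)\to H^2(L,\C)$ is injective with image $F^1$. It maps the kernel of $d:H^1(L,\OO_L/\C)\to H^1(L,\tO^1)$ to $F^2$.
\\(iii) We have $[\sigma]_L=0$ and $\mu(V)\subset F^1\cap\overline{F}^1$.
\end{proposition}
\begin{proof}
We use the filtered de Rham complex $\underline{\Omega}^{\bullet}_L$ of Du Bois \cite{dubois}. It resolves $\C$, its graded pieces satisfy Mayer--Vietoris for closed covers, and for projective $L$ its spectral sequence degenerates at $E_1$ and induces $F$. A map from a manifold to $L$ locally factors through a smooth branch, so there is a natural map $\tO^q\to\underline{\Omega}^q_L$.

We claim that it is a quasi-isomorphism. This is a local question, and we prove it for every union $Y$ of coordinate subspaces. A monomial form survives on $Y$ exactly when the variables occurring in it are coordinates on one subspace contained in $Y$. Hence, for $Y=Y'\cup Y''$, the sequence
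\begin{equation*}
0\to\tO^q_Y\to\tO^q_{Y'}\oplus\tO^q_{Y''}\to\tO^q_{Y'\cap Y''}\to0
\end{equation*}
is exact. The claim follows by induction on the number of components.

This gives (i). It also shows that $\OO_L/\C$ is resolved by $\tO^1\to\tO^2\to\cdots$, so that (ii) follows from the degeneration. Finally, $\sigma$ maps to zero in $\tO^{\bullet}$, and $c_1(M_D)$ is a real class in the image of $\partial$.
\end{proof}

\section{Charts and generating functions}
In this section we fix an Artin ring $A$, a family $(X_A,\sigma_A)$ over $A$, an element $\eps\in V\otimes\mm$ and an ideal $J\subset\mm$ with $\mm J=0$. We allow $J=0$. Two flat deformations of an open subset of $L$ inside $X_A$ are called \emph{congruent} if they agree modulo $J$. The structure sheaf of any flat deformation contains the sheaf
\begin{equation*}
\QQ=A+J\otimes\OO_L=\big(A\oplus(J\otimes\OO_L)\big)/J,
\end{equation*}
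which does not depend on the deformation.

\begin{definition}
An \emph{$A$-chart} $a$ is a chart together with lifts $x_i,y_i\in\OO_{X_A}(U)$ of its coordinates such that $\sigma_A=\sum dx_i\wedge dy_i$. We put $\eps_i=\eps_{D(i)}$ and
\begin{equation*}
L_a=\{x_iy_i=\eps_i\text{ for }i\leq k,\quad y_i=0\text{ for }i>k\}.
\end{equation*}
This is a flat deformation of $L\cap U$. Two $A$-charts $a$, $b$ are congruent if $L_a$ and $L_b$ are.
\end{definition}

\begin{remark}\label{liftchart}
An $A/J$-chart locally lifts to an $A$-chart. Indeed, for arbitrary lifts of the coordinates, $\sigma_A-\sum dx_i\wedge dy_i$ is locally $d\alpha$ with $\alpha\in J\otimes\Omega^1_X$. We correct the coordinates by the vector field whose contraction with $\sigma$ is $\alpha$.
\end{remark}

\begin{construction}
Let $a$ be an $A$-chart. Formula (\ref{mi}) defines units $m_i$, $m^a_D$ of $\OO_{X_A}$ near $L_{\reg}\cap U$. There we also put
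\begin{equation*}
r_a=\sum_{i\leq k,\ y_i\text{ invertible}}(x_iy_i-\eps_i).
\end{equation*}
Let $\lambda_a=-\sum y_i\,dx_i$, which is a primitive of $\sigma_A$ on $U$, and let
\begin{align}
\theta_a&=\lambda_a+\sum_D\eps_D\,d\log m_D^a+dr_a\nonumber\\
&=-\sum_{i\leq k}(x_iy_i-\eps_i)\,d\log m_i-\sum_{i>k}y_i\,dx_i.\label{theta}
\end{align}
The coefficients in (\ref{theta}) are the equations of $L_a$. So if $L'$ is congruent to $L_a$, then $\theta_a|_{L'}$ is a section of $J\otimes\Ol$, and
\begin{equation}\label{detect}
\theta_a|_{L'}=0\quad\text{if and only if}\quad L'=L_a.
\end{equation}

Now let $a$, $b$ be congruent $A$-charts around a point $p\in L$. Near $p$ choose $\varphi_{ab}\in\OO_{X_A}$ with $d\varphi_{ab}=\lambda_b-\lambda_a$. For each two-sided $D$ choose a logarithm of the unit of $\OO_L$ given by Lemma \ref{cartier}. It determines a logarithm of $m_D^b/m_D^a$ in $\OO_{X_A}$ along $L_{\reg}$. We define
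\begin{equation}\label{Fab}
F_{ab}=\varphi_{ab}+\sum_D\eps_D\log(m^b_D/m^a_D)+r_b-r_a,
\end{equation}
so that $dF_{ab}=\theta_b-\theta_a$. Different choices change $F_{ab}$ by a constant in $A$, which is the same on all branches at $p$.
\end{construction}

For $g\in J\otimes\OO_X$ let $H_g$ be the vector field with $\iota_{H_g}\sigma=dg$. The automorphism $1+H_g$ of $\OO_{X_A}$ preserves $\sigma_A$. Applied to the coordinates of an $A$-chart it gives a congruent $A$-chart, which we call the \emph{shift} by $g$.

\begin{lemma}\label{generating}
(i) Let $L'$ be congruent to $L_a$ and $L_b$. Then $f_{ab}:=F_{ab}|_{L'}$ is a section of $\QQ$ on $L_{\reg}$ which does not depend on $L'$, and
\begin{equation*}
df_{ab}=\theta_b|_{L'}-\theta_a|_{L'}.
\end{equation*}
(ii) For congruent $A$-charts $a,b,c$, the function $f_{ab}+f_{bc}+f_{ca}$ is constant near $p$. On a cover of $L$ these constants form a cocycle representing $[\sigma_A]_L-\mu(\eps)$.
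\\(iii) If $a'$ is the shift of $a$ by $g$, then $f_{aa'}=g|_L$ up to a constant.
\end{lemma}
\begin{proof}
(i) The formula for $df_{ab}$ is clear. Its right-hand side vanishes modulo $J$, so $f_{ab}$ is locally constant modulo $J$ and lies in $\QQ$. Near a point of $L_{\reg}$, two choices of $L'$ are related by an automorphism $1+\xi$ with $\xi\in J\otimes T_X$. This automorphism induces the identity on $\QQ$ and changes $F_{ab}$ by $\iota_{\xi}(\theta_b-\theta_a)$. By (\ref{theta}) the last function lies in $J\otimes I_L$, so it restricts to zero.

(ii) By (i) we may restrict all three functions to the same $L'$. In the sum $F_{ab}+F_{bc}+F_{ca}$ the terms $r$ cancel. What remains are the cocycles which define $[\sigma_A]_L$ and $-\mu(\eps)$.

(iii) By Cartan's formula we can take $\varphi_{aa'}=g+\iota_{H_g}\lambda_a$. The logarithms can be taken in $J\otimes\OO_X$, where they are killed by $\eps_D$. Also $r_{a'}-r_a=\iota_{H_g}dr_a$. Thus $F_{aa'}=g+\iota_{H_g}\theta_a$, and the second term lies in $J\otimes I_L$.
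\end{proof}

We have to show that $f_{ab}$ extends across the singular locus. This uses the following version of a familiar fact about nodal curves (compare \cite{kato}).

\begin{lemma}\label{units}
Let $R$ be a flat local $A$-algebra with $R/\mm R=\OO_{L,p}$. Let $x,y,x',y'\in R$ satisfy $xy=x'y'=e\in\mm$. Suppose that, modulo $\mm$, each of $x$, $x'$ generates the ideal of one side at $p$, and each of $y$, $y'$ generates the ideal of the opposite side. Then $x'=ux$ and $y'=vy$ for units $u,v\in R$.
\end{lemma}
\begin{proof}
We use induction on the length of $A$, the case $A=\C$ being clear. Let $I\subset\mm$ be an ideal of length one. By induction $x'=ux+\alpha$ and $y'=vy+\beta$, with $u,v$ units and $\alpha,\beta\in IR\simeq\OO_{L,p}$.

If $I\subset eA$, then $\alpha$ and $\beta$ are multiples of $xy$, and we absorb them in $u$ and $v$. Otherwise $I\cap eA=0$, and $IR\cap eR=0$ by flatness. Both sides of the equation
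\begin{equation*}
e(1-uv)=ux\beta+vy\alpha
\end{equation*}
then vanish. Since $x$ is not a zero divisor in $\OO_{L,p}/(y)$, we get $\beta\in y\cdot IR$. In the same way $\alpha\in x\cdot IR$. Again we absorb them in $u$ and $v$.
\end{proof}

\begin{proposition}\label{extension}
For congruent $A$-charts $a$, $b$ around $p$, the function $f_{ab}$ extends to a section of $\QQ$ on a neighbourhood of $p$ in $L$.
\end{proposition}
\begin{proof}
\textit{Step 1.} Suppose that $L_a=L_b$, and put $R=\OO_{L_a,p}$. We show that $f_{ab}$ is constant. The functions $r_a$, $r_b$ vanish on $L_a$, and $\varphi_{ab}$ restricts to an element of $R$. Up to a constant, the logarithmic term of (\ref{Fab}) is a sum of terms of two kinds. An index $i$ of either chart with $p\notin D_i$ contributes $\pm\eps_i\log m_i$, which lies in $R$. The other indices come in corresponding pairs $(x,y)$, $(x',y')$, and such a pair contributes $e\log(m'/m)$, where $xy=x'y'=e$ in $R$.

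For such a term we may assume $e\neq0$. Let $u$, $v$ be as in Lemma \ref{units}. Then $e(uv-1)=0$, so $uv-1\in\mathrm{Ann}_A(e)R\subset\mm R$ by flatness. Hence $\log(uv)$ is defined by a finite series, and $e\log(uv)=0$. Now $m'/m$ equals $u$ where $x$ is invertible, and $1/v=u/(uv)$ where $y$ is invertible. Therefore $e\log(m'/m)=e\log u$ on every branch, for a single choice of $\log u\in R$.

This shows that $f_{ab}\in R$. Its differential vanishes on $L_{\reg}$. If an element of $\mm^lR$ has this property, then its class in $(\mm^l/\mm^{l+1})\otimes\OO_{L,p}$ is constant. Subtracting constants for $l=0,1,\dots$ we obtain $f_{ab}\in A$.

\textit{Step 2.} In general, $df_{ab}=\theta_b|_{L_a}$ is a section of $J\otimes\Ol$. It is the differential of a single-valued function on $L_{\reg}$, so its residues vanish. It is thus a closed section of $J\otimes\tO^1$, and by Proposition \ref{hodge}(i) it equals $dg|_L$ for some $g\in J\otimes\OO_{X,p}$. Let $b'$ be the shift of $b$ by $-g$. By Lemma \ref{generating},
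\begin{equation*}
f_{ab'}=f_{ab}-g|_L+\text{constant}.
\end{equation*}
Then $\theta_{b'}|_{L_a}=df_{ab'}=0$, so $L_{b'}=L_a$ by (\ref{detect}). By Step 1 the function $f_{ab'}$ is constant, and the result follows.
\end{proof}

\section{Lagrangian smoothings}
We now glue the local models. We first show that the class $[\sigma_A]_L-\mu(\eps)$ is the only obstruction to doing so. We then show that, under a Hodge-theoretic assumption, the deformations obtained in this way account for all flat deformations of $L$.

\begin{definition}
Let $(X_A,\sigma_A)$ be a family over an Artin ring and let $\eps\in V\otimes\mm$. An \emph{$\eps$-deformation} is a flat deformation $L_A\subset X_A$ of $L$ which is locally of the form $L_a$.
\end{definition}

\begin{lemma}\label{obstruction}
Let $J\subset\mm$ satisfy $\mm J=0$, and consider a cover of $L$ by pairwise congruent $A$-charts. The forms $df_{ab}$ define a class $o\in H^1(L,\OO_L/\C)\otimes J$, and
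\begin{equation}\label{period}
\partial o=[\sigma_A]_L-\mu(\eps)\quad\text{in }H^2(L,\C)\otimes A.
\end{equation}
If this class is zero then, after refining the cover and shifting the charts, all $df_{ab}$ vanish and the $L_a$ glue.
\end{lemma}
\begin{proof}
Refine the cover so that the primitives $\varphi_{ab}$ and the logarithms exist on all double intersections. By Proposition \ref{extension} the $f_{ab}$ form a cochain with values in $\QQ$. By Lemma \ref{generating}(ii) its image in $\QQ/A=J\otimes(\OO_L/\C)$ is a cocycle, and its coboundary represents the right-hand side of (\ref{period}). This proves (\ref{period}).

If $\partial o=0$, then $o=0$ by Proposition \ref{hodge}(ii). On a finer cover we can thus write $df_{ab}=(dg_a-dg_b)|_L$ with $g_a\in J\otimes\OO_X$. Shift each $a$ by $g_a$. By Lemma \ref{generating} the new charts have $df_{ab}=0$, and so $L_a=L_b$ on intersections by (\ref{detect}).
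\end{proof}

\begin{theorem}\label{lifting}
An $\eps$-deformation of $L$ in $X_A$ exists if and only if
\begin{equation*}
[\sigma_A]_L=\mu(\eps).
\end{equation*}
In this case every $\eps$-deformation over a quotient of $A$ extends to an $\eps$-deformation over $A$.
\end{theorem}
\begin{proof}
Necessity is Lemma \ref{obstruction} with $J=0$. For the rest, it is enough to extend an $\eps$-deformation from $A/J$ to $A$ when $\mm J=0$. Cover it by $A/J$-charts and lift them by Remark \ref{liftchart}. The lifts are pairwise congruent, and Lemma \ref{obstruction} applies.
\end{proof}

For a family $\XX\to S$ we write $\DD$ for the germ at $L$ of the relative Douady space \cite{pourcin}, which parametrizes all compact subspaces of the fibres. We say that $L$ is \emph{smoothable} in $\XX$ if there are points of $\DD$ arbitrarily close to $L$ which correspond to manifolds.

\begin{corollary}\label{disc}
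Suppose that all seams are two-sided. Let $\XX\to S$ be a family over a disc and let $\eps:(S,0)\to(V,0)$ be holomorphic, with $[\sigma_S]_L=\mu(\eps)$. If no $\eps_D$ is identically zero then, after shrinking $S$, there is a flat deformation $\LL\subset\XX$ of $L$ whose fibres over $s\neq0$ are smooth.
\end{corollary}
\begin{proof}
Let $l$ be the largest order of vanishing of the $\eps_D$. Theorem \ref{lifting} gives a formal section of $\DD\to S$. By Artin's approximation theorem \cite{artin} there is a convergent section which agrees with it modulo $s^{l+1}$. Let $\LL$ be the corresponding family. By flatness it is given, in suitable local coordinates on $\XX$, by equations
\begin{equation*}
x_iy_i=\eps_i(s)+s^{l+1}g_i\quad(i\leq k),\qquad y_i=s^{l+1}g_i\quad(i>k)
\end{equation*}
with $g_i$ holomorphic. For small $s\neq0$ we have $\max(|x_i|,|y_i|)\geq c|s|^{l/2}$ on the fibre for all $i\leq k$, with a constant $c>0$. So at every point the Jacobian matrix has an $n\times n$ submatrix which is the sum of a diagonal matrix, with entries of size at least $c|s|^{l/2}$, and a matrix of size $O(|s|^{l+1})$. This submatrix is invertible. We conclude by compactness of $L$.
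\end{proof}

\begin{lemma}\label{firstorder}
Suppose that $\mm^2=0$ and $[\sigma_A]_L\in\overline{F}^1\otimes\mm$. Then every flat deformation $L'\subset X_A$ of $L$ is an $\eps$-deformation for a unique $\eps\in V\otimes\mm$.
\end{lemma}
\begin{proof}
Take $J=\mm$, so that all flat deformations are congruent, and cover $L$ by $A$-charts. First form $\theta_a$ with the parameter $0$. By Lemma \ref{generating}(i) and Proposition \ref{extension}, the sections $\theta_a|_{L'}$ of $\mm\otimes\Ol$ differ by sections of $\mm\otimes\tO^1$. Their residues therefore glue to an odd holomorphic function on $\mathbf{D}'$, independent of the charts. We call it $-\eps$, with $\eps\in V\otimes\mm$. By (\ref{theta}) this is the only possible value of the parameter.

Now form $\theta_a$ with the parameter $\eps$. Then $\beta_a=\theta_a|_{L'}$ has no residue, so it is a section of $\mm\otimes\tO^1$, and $df_{ab}=\beta_b-\beta_a$. Proposition \ref{hodge}(ii) gives $\partial o\in F^2\otimes\mm$. On the other hand $\partial o\in\overline{F}^1\otimes\mm$ by (\ref{period}) and Proposition \ref{hodge}(iii). Hence $\partial o=0$ by (\ref{pure}).

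After shifting the charts we have $df_{ab}=0$, so the $\beta_a$ glue to a global section of $\mm\otimes\tO^1$. This section is closed, hence locally of the form $dg|_L$. A further shift by $-g$ gives $\beta_a=0$, that is $L'=L_a$.
\end{proof}

\begin{theorem}\label{smoothness}
Let $\XX\to S$ be a family and let $Z\subset S\times V$ be the germ at the origin defined by $[\sigma_S]_L=\mu(\eps)$. Suppose that $Z$ is smooth and that the differential of $[\sigma_S]_L$ at $0$ takes values in $\overline{F}^1$. Then:
\\(i) $\DD$ is smooth, and there is a smooth morphism of completions $\widehat{\DD}\to\widehat{Z}$ over $S$, of relative dimension $h^0(L,\tO^1)$.
\\(ii) $L$ is smoothable in $\XX$ if and only if all seams are two-sided and no $\eps_D$ vanishes identically on $Z$.
\end{theorem}
\begin{proof}
(i) Let $A_1$ be the quotient of $\OO_{\DD}$ by the square of its maximal ideal. Let $R$ be a power series ring with $R/\mm_R^2=A_1$. By Lemma \ref{firstorder} the universal subspace over $A_1$ is an $\eps$-deformation, and by Theorem \ref{lifting} it defines an $A_1$-point of $Z$. Since $Z$ is smooth, this extends to an $R$-point. By Theorem \ref{lifting} again, the universal subspace over $A_1$ extends to a compatible system of $\eps$-deformations over the rings $R/\mm_R^l$. We get a homomorphism $\widehat{\OO}_{\DD}\to R$ which is bijective on cotangent spaces. As $R$ is regular, it is an isomorphism.

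So $\DD$ is smooth, and we have a morphism $\widehat{\DD}\to\widehat{Z}$. It is surjective on tangent spaces, by Theorem \ref{lifting} and the uniqueness in Lemma \ref{firstorder}. The kernel on tangent spaces consists of the sections of $N\simeq\Ol$ without residue, so it is $H^0(L,\tO^1)$.

(ii) For sufficiency, apply Corollary \ref{disc} to a disc in $Z$ on which no $\eps_D$ vanishes identically.

Conversely, suppose that $\eps_D=0$ on $Z$ for some seam $D$; this includes the case when $D$ is not two-sided. Let $p$ be a general point of $D$. Let $\Sigma$ be the subspace of the universal family which is defined by the maximal minors of the relative Jacobian matrix. Over each $R/\mm_R^l$ one of the equations of the universal family near $p$ is $x_iy_i=0$, so $\Sigma\to\DD$ has a section through $p$ over $R/\mm_R^l$. The map $\Sigma\to\DD$ is proper, so its image is analytic. If $h\in\OO_{\DD}$ vanishes on the image, then some power of $h$ is zero in $\OO_{\Sigma,p}$. This power lies in every $\mm_R^l$, so $h=0$. Hence all the subspaces parametrized by $\DD$ are singular.
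\end{proof}

\section{Applications}
\subsection{Voisin's theorem for nodal Lagrangians}
We first express the condition $\alpha|_L\in\mu(V)$ in terms of the class of $L$. For irreducible $L$ the next lemma is essentially \cite[Lemme 1.5]{voisin}, in the form given in \cite[Section 2]{lehn}. For reducible $L$ the Hodge index theorem leaves one positive direction for each component, and the seams account for all but one of them.

\begin{lemma}\label{kernel}
Let $X$ be compact K\"ahler and let $\alpha\in H^2(X,\C)$. If $\alpha|_L\in\mu(V)$, then $\alpha\cup[L]=0$. The converse holds if $X$ is irreducible symplectic and $L$ is connected.
\end{lemma}
\begin{proof}
Let $E$ be the normalization of $\mathbf{D}'$. It is smooth, and it is immersed in $\tL$ with image the normal crossing divisor $\nu^{-1}(\mathrm{Sing}\,L)$. The involution of $\mathbf{D}'$ lifts to $E$; we write $G\mapsto G^*$ for its action on components. The manifolds $G$ and $G^*$ have the same image in $X$, and $\sigma$ makes their normal bundles in $\tL$ dual to each other.

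An odd locally constant function $e$ on $E$ defines a divisor $\Delta(e)=\sum e(G)G$ on $\tL$, with $j_*\Delta(e)=0$. The divisors $\sum\eps_D\nu^*M_D$ are the $\Delta(e)$ for which $e$ descends to $\mathbf{D}'$. Since $\alpha\cup[L]=j_*j^*\alpha$, the first statement follows.

For the converse, note that $\sigma$ and $\bar\sigma$ restrict to zero in $H^2(L,\C)$. Therefore
\begin{equation}\label{oneone}
H^2(X,\C)|_L=H^{1,1}(X)|_L\subset F^1\cap\overline{F}^1.
\end{equation}
By (\ref{pure}) and Proposition \ref{hodge}(iii), it suffices to prove that $j^*\alpha=[\Delta(e)]$ for some $e$ which descends to $\mathbf{D}'$. We may assume that $\alpha$ is real. Let $\kappa$ be the pull-back to $\tL$ of a K\"ahler class of $X$. It is a K\"ahler class, as $j$ is an immersion. Let $t$ be the number of components of $\tL$.

\textit{Step 1.} For a locally constant function $c:\tL\to\R$ put $e_c(G)=c(G^*)-c(G)$ and $B_c=[\Delta(e_c)]$. We have
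\begin{equation*}
\int_{\tL}c\,B_c\,\kappa^{n-1}=-\frac12\sum_Ge_c(G)^2\int_G\kappa^{n-1}.
\end{equation*}
A connected nodal variety is connected in codimension one. So $B_c=0$ only for constant $c$, and the classes $B_c$ form a subspace $B\subset H^{1,1}(\tL,\R)$ of dimension $t-1$. If $n=1$, then $B$ is the space of classes of total degree zero and $E=\mathbf{D}'$, so we are done.

\textit{Step 2.} Let $n\geq2$ and consider the form $Q(\beta,\beta')=\int_{\tL}\beta\beta'\kappa^{n-2}$ on $H^{1,1}(\tL,\R)$. We compute $Q(B_c,B_c)$. The contributions of the normal bundles of $G$ and $G^*$ cancel. The remaining contributions come from the locus $T\subset L$ of points with exactly four branches, which is empty or has dimension $n-2$. At a point of $T$ the branches form a square, on which $c$ takes values $c_{uv}$ with $u,v\in\{0,1\}$. Put $w=c_{00}-c_{10}-c_{01}+c_{11}$. The identity
\begin{equation*}
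\sum_{u,v}(c_{1-u,v}-c_{uv})(c_{u,1-v}-c_{uv})=w^2
\end{equation*}
gives
\begin{equation}\label{positive}
Q(B_c,B_c)=2\int_Tw^2\,\kappa^{n-2}\geq0.
\end{equation}

\textit{Step 3.} Since $j_*B=0$, the space $B$ is $Q$-orthogonal to $\kappa$ and to $j^*\alpha$. Since $\alpha\cup[L]=0$, we have $Q(j^*\alpha,\kappa)=Q(j^*\alpha,j^*\alpha)=0$. Thus $Q$ is positive semi-definite on $B+\R\kappa+\R j^*\alpha$. By the Hodge index theorem $Q$ is non-degenerate with exactly $t$ positive squares, so this space has dimension at most $t$. As $Q(\kappa,\kappa)>0$, the subspace $B+\R\kappa$ already has dimension $t$. It follows that $j^*\alpha=B_c$ for some $c$.

Now (\ref{positive}) shows that $w=0$ on $T$. This says that $e_c$ takes the same value on any two local branches of $\mathbf{D}'$ which meet in codimension one. Since $\mathbf{D}'$ is locally connected in codimension one, $e_c$ descends to $\mathbf{D}'$.
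\end{proof}

\begin{remark}\label{automatic}
Let $Y$ be a subvariety of pure dimension $n\geq2$ in a compact K\"ahler symplectic manifold, with $[\sigma]\cup[Y]=0$. Then $\int_Y\sigma\bar\sigma\kappa^{n-2}=0$ for a K\"ahler form $\kappa$, so $Y$ is Lagrangian. In particular, in a proper family of K\"ahler manifolds, the smoothings given by Corollary \ref{disc} are Lagrangian.
\end{remark}

Let $X$ be irreducible symplectic. We write $\Def(X,L)$ for the space $\DD$ of the Kuranishi family of $X$. It parametrizes all flat deformations of the pair.

\begin{theorem}\label{voisin}
Let $L$ be a connected nodal Lagrangian in an irreducible symplectic manifold $X$. Then $\Def(X,L)$ is smooth, and $\Def(X,L)\to\Def(X)$ is a submersion onto the locus where $[L]$ remains a Hodge class. This locus is smooth, and its codimension is the rank of
\begin{equation*}
\cup[L]:H^2(X,\C)\to H^{2n+2}(X,\C).
\end{equation*}
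\end{theorem}
\begin{proof}
Let $S=\Def(X)$ and let $q$ be the Beauville--Bogomolov form. Normalize the symplectic forms so that $q(\sigma_s,\bar\sigma)$ is constant. By the local Torelli theorem \cite{beauville}, $S$ is smooth and the differential of $s\mapsto[\sigma_s]$ identifies $T_0S$ with $H^{1,1}(X)$. By (\ref{oneone}), the map
\begin{equation}\label{submersion}
[\sigma_S]_L:S\to H^2(X,\C)|_L
\end{equation}
is a submersion, with values in $\overline{F}^1$. Let $K$ be the kernel of $\cup[L]$. By Lemma \ref{kernel} the preimage of $\mu(V)$ under (\ref{submersion}) is
\begin{equation*}
S_L=\{s\ :\ [\sigma_s]\in K\}.
\end{equation*}
So $S_L$ is smooth of the stated codimension, and $Z\simeq S_L\times\ker\mu$ is smooth. By Theorem \ref{smoothness}, $\Def(X,L)$ is smooth and submerses onto $S_L$.

In particular $[L]$ is a Hodge class along $S_L$. Conversely, if $[L]$ is a Hodge class on $X_s$, then $K$ is a sub-Hodge structure of $H^2(X_s)$. It contains $\bar\sigma$, and $q(\sigma_s,\bar\sigma)\neq0$, so it is not contained in $H^{1,1}(X_s)$. Hence it contains $\sigma_s$.
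\end{proof}

\begin{remark}
Connectedness cannot be dropped. The sum of the classes of two disjoint smooth rational curves on a K3 surface has square $-4$, and it is not effective at a very general point of its Hodge locus.
\end{remark}

\subsection{The smoothing criterion}
\begin{corollary}\label{criterion}
Let $L$ be a projective nodal Lagrangian in a symplectic manifold $X$.
\\(i) The Douady space of $X$ is smooth at $L$, of dimension $h^0(L,\tO^1)+\dim\ker\mu$.
\\(ii) $L$ is smoothable in $X$ if and only if all seams are two-sided and there are complex numbers $\eps_D$, all non-zero, such that
\begin{equation*}
\sum\eps_D[\nu^*M_D]=0\quad\text{in }H^2(\tL,\C).
\end{equation*}
(iii) If $X$ is irreducible symplectic, then $L$ is smoothable in the Kuranishi family of $X$ if and only if all seams are two-sided and there are complex numbers $\eps_D$, all non-zero, such that
\begin{equation*}
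\sum\eps_D[\nu^*M_D]\in j^*H^2(X,\C).
\end{equation*}
\end{corollary}
\begin{proof}
We apply Theorem \ref{smoothness}. For (i) and (ii) we take $S$ to be a point, so that $Z=\ker\mu$. For (iii) we take $S=\Def(X)$. Since (\ref{submersion}) is a submersion, $Z$ is smooth and submerses onto the vector space $\mu^{-1}(H^2(X,\C)|_L)$. A linear subspace of $V$ which lies in no coordinate hyperplane contains a vector with no zero coordinate. Finally, by (\ref{pure}), the relevant equalities of classes can be tested on $\tL$.
\end{proof}

\begin{remark}
Suppose that $L$ has two smooth components which meet along a connected divisor. Then $\ker\mu=0$, so $L$ is never smoothable in $X$. If $X$ is irreducible symplectic, then $L$ is smoothable in the Kuranishi family exactly when the Hodge locus of $[L]$ is larger than the locus where the classes of both components remain Hodge.
\end{remark}

\subsection{Singular fibres of Lagrangian fibrations}
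Beauville asked whether a Lagrangian torus in an irreducible symplectic manifold $X$ is a fibre of a Lagrangian fibration. The answer is yes: it is a fibre of a holomorphic Lagrangian fibration $X\to B$ with connected fibres. This is proved in \cite{glr} for non-projective $X$, and follows from \cite{hw} and \cite{mat14} for projective $X$. All fibres of such a fibration have dimension $n$ \cite{mat00}. We extend the statement to nodal degenerations of tori.

\begin{lemma}\label{intrinsic}
The normal bundle of a nodal Lagrangian $L$ depends only on the complex space $L$.
\end{lemma}
\begin{proof}
Consider two Lagrangian embeddings of $L$, and corresponding pairs of coordinates $(x,y)$, $(x',y')$ in charts for the two embeddings. Write $x'=ux$ and $y'=vy$ on $L$. As in the proof of Lemma \ref{cartier}, the restriction of $uv$ to $\{x=y=0\}$ is the ratio of the two symplectic forms on the Zariski tangent space at a general point. These restrictions thus glue to a holomorphic function on $\mathbf{D}'$, which is locally constant. Multiplying $y'$ by a constant does not change $d\log m'$, and it makes $m'/m$ a unit of $\OO_L$. So $d\log m'-d\log m$ lies in $\tO^1$, and the two embeddings give the same sheaf $\Ol$.
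\end{proof}

\begin{proposition}\label{fibres}
Let $L$ be a connected nodal Lagrangian in an irreducible symplectic manifold $X$. Suppose that $L$ is isomorphic to a scheme-theoretic fibre of a proper Lagrangian fibration of some symplectic manifold over a smooth base. Then $L$ is a set-theoretic fibre of a holomorphic Lagrangian fibration of $X$.
\end{proposition}
\begin{proof}
By Lemma \ref{intrinsic} the normal bundle of $L$ in $X$ is trivial. By Corollary \ref{criterion}(i) the Douady space of $X$ near $L$ is a polydisc $\Delta$ of dimension $h^0(N)=n$. Since $H^0(N)\otimes\OO_L\to N$ is an isomorphism, the local equations of the universal family can be solved for the parameters. So the universal family maps to $X$ by a local isomorphism along $L$. After shrinking $\Delta$ this map is an open embedding. We obtain a connected neighbourhood $U$ of $L$ and a proper flat map $\pi:U\to\Delta$ with connected fibres and with $\pi^{-1}(0)=L$.

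A general fibre of $\pi$ is smooth, and it is Lagrangian by Remark \ref{automatic}. Its cotangent bundle is trivial, so it is a torus. Let $f:X\to B$ be a Lagrangian fibration which has this torus as a fibre. Then $f$ contracts the nearby fibres of $\pi$, and hence all of them by analytic continuation. Thus $f|_U=g\circ\pi$, where $g$ has discrete fibres because $f$ is equidimensional. So $L$ is open and closed in a fibre of $f$, and this fibre is connected.
\end{proof}

\subsection{Two examples}\label{examples}
\paragraph{A chain of three surfaces.}
Let $Y\to\pp^2$ be a K3 double plane with ramification curve $C$. Let $X=Y^{[2]}$, with exceptional divisor $E=\pp(T_Y)$. Consider the Lagrangian surfaces
\begin{equation*}
L_1\simeq\pp^2,\qquad L_2=\pp(T_Y|_C),\qquad L_3=\mathrm{Sym}^2C,
\end{equation*}
where $L_1$ parametrizes the fibres of the double cover. The covering involution splits $T_Y|_C$ into two line bundles, which give disjoint sections $D_1$, $D_3$ of $L_2$. We have $L_1\cap L_2=D_1$, $L_2\cap L_3=D_3$ and $L_1\cap L_3=\emptyset$. Both $L_1$ and $L_3$ are transversal to $E\supset L_2$, so the union $L$ has normal crossings. By adjunction $\OO_X(E)|_E$ is the relative canonical bundle of $E\to Y$. Therefore
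\begin{equation*}
E|_{L_1}=D_1,\qquad E|_{L_2}=-D_1-D_3,\qquad E|_{L_3}=D_3,
\end{equation*}
that is, $j^*[E]=[\nu^*M_{D_1}]+[\nu^*M_{D_3}]$. By Corollary \ref{criterion} the surface $L$ cannot be smoothed in $X$, but it can be smoothed in a deformation of $X$.

\paragraph{Schoen's surface.}
We check that Corollary \ref{disc} gives the smoothing found in \cite{schoen}. Let $C$ be a curve of genus two in its Jacobian $P$, with class $\vartheta$, and let $\tau$ be a non-zero holomorphic $2$-form on $P$. Put $X=P\times P$ and $\sigma=p_1^*\tau-p_2^*\tau$. The union $L$ of $C\times C$ and the diagonal $\Delta_P$ is a normal crossing Lagrangian with one seam, the diagonal $\Delta_C$. By Mayer--Vietoris, $\nu^*$ is injective on $H^2(L,\C)$. If $\delta:X\to P$ is the difference map, then the class
\begin{equation*}
\rho=\delta^*\vartheta-\tfrac12(p_1^*\vartheta+p_2^*\vartheta)
\end{equation*}
restricts to $[\Delta_C]$ on $C\times C$ and to $-[\Delta_C]$ on $\Delta_P$. So $\rho|_L$ spans $\mu(V)$.

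We identify classes with translation-invariant forms. Choose the constant $c$ so that $\tau_s=\tau+cs^2\bar\tau$ satisfies $\tau_s^2=\frac34s^2\vartheta^2$, and put
\begin{equation*}
\sigma_s=p_1^*\tau_s-p_2^*\tau_s+s\rho.
\end{equation*}
Write $\tau_s=\vartheta(a\,\cdot,\cdot)$. Since $\tau_s\vartheta=0$, the Cayley--Hamilton identity for Pfaffians gives $a^2=-\frac34s^2$. Up to the sign of its second block row, the matrix of $\sigma_s$ relative to $p_1^*\vartheta+p_2^*\vartheta$ is $a+sb$, where
\begin{equation*}
b=\begin{pmatrix}1/2&-1\\1&-1/2\end{pmatrix},\qquad b^2=-\tfrac34 .
\end{equation*}
The $8\times8$ matrices $a\pm sb$ have product zero, and each has rank at least $4$ for small $s$. So $\sigma_s$ has rank exactly $4$. Taking its kernel as $T^{0,1}$ we obtain a holomorphic family of complex tori with symplectic forms $\sigma_s$, and $[\sigma_s]|_L=s\rho|_L$. By Corollary \ref{disc} and Remark \ref{automatic}, $L$ deforms in this family to smooth Lagrangian surfaces.

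\begin{thebibliography}{99}
\bibitem{artin} M. Artin, On the solutions of analytic equations, Invent. Math. 5 (1968).
\bibitem{beauville} A. Beauville, Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle, J. Differential Geom. 18 (1983).
\bibitem{bloch} S. Bloch, Semi-regularity and de Rham cohomology, Invent. Math. 17 (1972).
\bibitem{deligne} P. Deligne, Th\'eorie de Hodge III, Publ. Math. IH\'ES 44 (1974).
\bibitem{dubois} P. Du Bois, Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere, Bull. Soc. Math. France 109 (1981).
\bibitem{friedman} R. Friedman, Simultaneous resolution of threefold double points, Math. Ann. 274 (1986).
\bibitem{garay} M. Garay, A rigidity theorem for Lagrangian deformations, Compos. Math. 141 (2005).
\bibitem{glr} D. Greb, C. Lehn, S. Rollenske, Lagrangian fibrations on hyperk\"ahler manifolds -- on a question of Beauville, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).
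\bibitem{hll} A. H\"oring, V. Lazi\'c, C. Lehn, A semiampleness result for hyperk\"ahler fourfolds and smoothings of Lagrangian subvarieties, arXiv:2610.31497.
\bibitem{hw} J.-M. Hwang, R. Weiss, Webs of Lagrangian tori in projective symplectic manifolds, Invent. Math. 192 (2013).
\bibitem{kv} D. Kaledin, M. Verbitsky, Period map for non-compact holomorphically symplectic manifolds, Geom. Funct. Anal. 12 (2002).
\bibitem{kato} F. Kato, Log smooth deformation and moduli of log smooth curves, Internat. J. Math. 11 (2000).
\bibitem{lehn} C. Lehn, Deformations of Lagrangian subvarieties of holomorphic symplectic manifolds, Math. Res. Lett. 23 (2016), arXiv:1112.1887.
\bibitem{mat00} D. Matsushita, Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds, Math. Res. Lett. 7 (2000).
\bibitem{mat14} D. Matsushita, On almost holomorphic Lagrangian fibrations, Math. Ann. 358 (2014).
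\bibitem{pourcin} G. Pourcin, Th\'eor\`eme de Douady au-dessus de $S$, Ann. Scuola Norm. Sup. Pisa 23 (1969).
\bibitem{schoen} C. Schoen, A family of surfaces constructed from genus 2 curves, Internat. J. Math. 18 (2007).
\bibitem{svs} C. Sevenheck, D. van Straten, Deformation of singular Lagrangian subvarieties, Math. Ann. 327 (2003).
\bibitem{voisin} C. Voisin, Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes, in: Complex projective geometry, London Math. Soc. Lecture Note Ser. 179 (1992).
\end{thebibliography}

\end{document}
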